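\documentclass[a4paper,orivec,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\rmfamily}
\spnewtheorem{expls}[theorem]{Examples}{\bfseries}{\rmfamily}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\rmfamily}
\spnewtheorem{nota}[theorem]{Notation}{\bfseries}{\rmfamily}
\spnewtheorem{asm}[theorem]{Assumption}{\bfseries}{\rmfamily}
\spnewtheorem{constr}[theorem]{Construction}{\bfseries}{\rmfamily}

\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathit{id}}
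\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Dn}{\mathsf{Down}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\eps}{\varepsilon}

\title{On Free Algebras with Effectful Iteration\\ and the Failure of Functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Ad\'amek, Milius and Urbat introduced ffg-Elgot algebras for an endofunctor $F$ on a variety. They proved that the locally ffg fixed point $\varphi(F(-)+Y)$ is the free ffg-Elgot algebra on $Y$ when $Y$ is a free object, and asked whether this holds for all $Y$. We give a coalgebraic construction of the free ffg-Elgot algebra on an arbitrary object, and we characterize the objects $Y$ for which it equals $\varphi(F(-)+Y)$ for every $F$. The answer to the question is positive in all congruence $k$-permutable varieties, and for semimodules, semigroups and distributive lattices. It is negative for positively convex algebras and for monoids. For the identity functor on monoids it is positive precisely when $Y$ has no nontrivial one-sided unit. We also show that Weak Functoriality does not imply Functoriality, and that ffg-Elgot algebras are monadic over sets.
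\end{abstract}

\section{Introduction}

The behaviours of the finite systems of a type $F$ can be collected in a colimit of `finite' $F$-coalgebras. If the systems have side effects described by a finitary monad $T$, one works in the variety $\C$ of $T$-algebras, and the relevant coalgebras are those with a free finitely generated (\emph{ffg}) carrier. Their colimit is the \emph{locally ffg fixed point} $\varphi F$~\cite{Urbat17,Milius18}. Ad\'amek, Milius and Urbat~\cite{AMU} proved that $\varphi F$ is the initial \emph{ffg-Elgot algebra}. Such an algebra comes with a choice of solutions of effectful recursive equations, subject to two axioms called Weak Functoriality and Compositionality. They also proved that ffg-Elgot algebras are monadic over $\C$, and that
\[
  \Phi Y=\varphi(F(-)+Y)
\]
is the free ffg-Elgot algebra on $Y$, provided that $Y$ is a free object of $\C$.

For ordinary Elgot algebras the analogous description of free algebras needs no hypothesis on $Y$~\cite{AMV06}. Whether the hypothesis can be dropped for ffg-Elgot algebras is left open in~\cite{AMU}. So are three related questions: how to construct the free algebra on an arbitrary $Y$ from coalgebras, whether Weak Functoriality implies full Functoriality, and whether ffg-Elgot algebras are monadic over sets. We answer all four.

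First, we construct the free ffg-Elgot algebra $MY$ on every object $Y$ (Theorem~\ref{thm:constr}). It is a colimit of the same coalgebras as $\Phi Y$, but along fewer homomorphisms, namely those which can be lifted to an ffg object of parameters. It follows that $\Phi Y$ is always a quotient of $MY$, and that the two agree for all $Y$ iff every ffg-Elgot algebra is functorial (Corollary~\ref{cor:equiv}).

Our main result determines the objects $Y$ for which $\Phi Y$ is the free algebra for every functor $F$ (Theorem~\ref{thm:main}). The criterion is a lifting property of coproducts in $\C$ and involves neither functors nor coalgebras. It holds for \emph{all} objects in every congruence $k$-permutable variety, for example in groups, rings and Boolean algebras. It also holds for all semimodules, semigroups and distributive lattices. It fails for a two-element positively convex algebra.

For the identity functor on monoids we obtain a dichotomy (Theorem~\ref{thm:monoids}). If $yy'=1$ implies $y=y'=1$ in $Y$, then $\Phi Y$ is free on $Y$ and functorial. Otherwise \emph{no} choice of solutions makes the algebra $\Phi Y$ free on $Y$, and \emph{no} choice of solutions in it is functorial. In particular, the initiality theorem of~\cite{AMU} becomes false if Weak Functoriality is replaced by Functoriality.

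Finally, we observe that ffg-Elgot algebras form a finitary variety, and that the functorial ones are monadic over $\C$ (Theorem~\ref{thm:mon}).

\paragraph{Related Work and History.}
Functoriality goes back to the functorial dagger implication of Bloom and \'Esik~\cite{BE93}. It is an axiom of the Elgot algebras~\cite{AMV06} and Elgot monads~\cite{AMV11} of Ad\'amek, Milius and Velebil. The closest earlier work is~\cite{AMU}. It shows that the weak and the full axiom agree when finitely presentable objects are used in place of ffg objects, and we build on its results recalled in Theorem~\ref{thm:amu}. Zig-zags of ffg-coalgebras are central to the proper semirings of \'Esik and Maletti~\cite{EM10} and the proper functors of Milius~\cite{Milius18}. There the question is whether behaviourally equivalent states are joined by a zig-zag. Here it is whether a zig-zag can be replaced by a liftable one.

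The $k$-permutable varieties were characterized by Hagemann and Mitschke~\cite{HM73}, and Gumm~\cite{Gumm20} relates permutability to weak preservation of kernel pairs by free-algebra functors. Our counterexample in monoids uses an infinite nested cancellation in the style of the Eilenberg swindle. The words by which we analyse it are truncated frontiers of infinite trees in the sense of Courcelle~\cite{Courcelle78}.

\paragraph{Outline of the Paper.}
Section~\ref{sec:prelim} recalls the definitions and the results we use. Free algebras are constructed in Section~\ref{sec:free}. Section~\ref{sec:main} contains the main theorem and its applications. Section~\ref{sec:monoids} treats monoids and does not depend on Section~\ref{sec:main}, so readers looking for the simplest counterexample may go there directly. Monadicity is the topic of Section~\ref{sec:mon}.

\section{Preliminaries}\label{sec:prelim}

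\subsection{Varieties and Sifted Colimits}

\begin{asm}
Throughout, $\C$ is a finitary $S$-sorted variety. All endofunctors $F$ on $\C$ are assumed to preserve sifted colimits.
\end{asm}

An \emph{ffg object} is a free object on finitely many generators. We use the following standard facts~\cite{ARV}.
\begin{itemize}
\item Sifted colimits in $\C$ are formed on underlying sets. Filtered colimits, reflexive coequalizers and colimits over categories with finite coproducts are sifted.
\item If $X$ is ffg, then $\C(X,-)$ preserves sifted colimits, and morphisms out of $X$ lift along surjections.
\item For every object $B$, the functor $B+(-)$ preserves sifted colimits and surjections.
\item Every object $Y$ is the sifted colimit of the diagram of all $h\colon Z\to Y$ with $Z$ ffg. Every free object is a filtered colimit of ffg objects.
\end{itemize}
In a colimit of sets the injections are jointly surjective, and two elements are merged iff a zig-zag in the diagram connects them. Colimits of coalgebras are formed in $\C$. We often write an object for its identity morphism.

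\subsection{Recap: FFG-Elgot Algebras}

\begin{nota}
\begin{enumerate}
\item $\E_Y$ is the category of coalgebras $e\colon X\to FX+Y$ with $X$ ffg and their homomorphisms. Its objects are also called \emph{ffg-equations} in $Y$. It has finite coproducts.
\item For $e\colon X\to B+Z$ and $h\colon Z\to Y$ put $h\bullet e=(B+h)\cdot e$.
\item For $e\colon X\to FX+X'$ and $f\colon X'\to FX'+Y$ put
\[
  e\sq f=([F\inl,F\inr]+Y)\cdot(FX+f)\cdot[e,\inr]\colon X+X'\to F(X+X')+Y.
\]
\end{enumerate}
Clearly $k\bullet(h\bullet e)=(k\cdot h)\bullet e$ and $h\bullet(e\sq f)=e\sq(h\bullet f)$.
\end{nota}

A \emph{solution} of $e\colon X\to FX+A$ in an algebra $a\colon FA\to A$ is a morphism $s\colon X\to A$ with $s=[a,A]\cdot(Fs+A)\cdot e$. A \emph{solution operation} $\dagger$ assigns a solution $e^\dagger$ to every ffg-equation $e$ in $A$.

\begin{defn}[\cite{AMU}]
An \emph{ffg-Elgot algebra} is an $F$-algebra $A$ with a solution operation satisfying the following two axioms.
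\begin{enumerate}
\item \emph{Weak Functoriality:} $(h\bullet e)^\dagger=(h\bullet f)^\dagger\cdot m$ for every $h\colon Z\to A$ with $Z$ ffg and every homomorphism $m\colon e\to f$ in $\E_Z$.
\item \emph{Compositionality:} $(f^\dagger\bullet e)^\dagger=(e\sq f)^\dagger\cdot\inl$ for all ffg-equations $e\colon X\to FX+X'$ and $f\colon X'\to FX'+A$.
\end{enumerate}
Morphisms of ffg-Elgot algebras are the \emph{solution-preserving} morphisms $h$ of $\C$, i.e.\ those with $h\cdot e^\dagger=(h\bullet e)^\dagger$ for all $e$. A solution operation is \emph{functorial} if $e^\dagger=f^\dagger\cdot m$ for every homomorphism $m\colon e\to f$ in $\E_A$.
\end{defn}

\begin{constr}[\cite{AMU}]\label{con:phi}
Let $\Phi Y$ be the colimit of all coalgebras $(C,c)$ in $\E_Y$, with injections $c^\sharp\colon C\to\Phi Y$. Its coalgebra structure is invertible~\cite{Urbat17}, with inverse $[t_Y,\eta_Y]\colon F\Phi Y+Y\to\Phi Y$. Every ffg-equation in $\Phi Y$ has the form $c^\sharp\bullet w$ with $(C,c)$ in $\E_Y$ and $w\colon X\to FX+C$. The formula
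\begin{equation}\label{eq:solphi}
  (c^\sharp\bullet w)^\dagger=(w\sq c)^\sharp\cdot\inl
\end{equation}
is independent of the choice of $c$ and $w$, and it defines a solution operation on $(\Phi Y,t_Y)$. This is the operation of~\cite[Section~4.3]{AMU}, written out.
\end{constr}

We say that \emph{$\Phi Y$ is free on $Y$} if these data form a free ffg-Elgot algebra with universal morphism $\eta_Y$.

\begin{theorem}[{\cite[Section~4]{AMU}}]\label{thm:amu}
\begin{enumerate}
\item Morphisms of ffg-Elgot algebras are $F$-algebra homomorphisms.
\item If $Y$ is a free object, then $\Phi Y$ is free on $Y$.
\item The forgetful functor $U_F$ from ffg-Elgot algebras to $\C$ is monadic and creates sifted colimits.
\end{enumerate}
\end{theorem}

We write $MY$ for the free ffg-Elgot algebra on $Y$, and we denote its algebra structure and universal morphism again by $t_Y$ and $\eta_Y$. By~(3), the monad $M$ preserves sifted colimits. For $(C,c)$ in $\E_Y$ put
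\[
  c^\flat=(\eta_Y\bullet c)^\dagger\colon C\to MY.
\]

\begin{rem}\label{rem:ffg}
If $Z$ is ffg, we may take $MZ=\Phi Z$, and then $c^\flat=c^\sharp$. Indeed, the coalgebra $d=\inr\colon Z\to FZ+Z$ has $d^\sharp=\eta_Z$, and $\inl$ is a homomorphism from $c$ to $c\sq d$. So~\eqref{eq:solphi} gives $c^\flat=(c\sq d)^\sharp\cdot\inl=c^\sharp$.
\end{rem}

\section{Free FFG-Elgot Algebras on Arbitrary Objects}\label{sec:free}

\subsection{Liftable Homomorphisms}

\begin{defn}
A \emph{square over $Y$} is a quadruple $(m,u,e,f)$ of morphisms, with $X$ and $X'$ ffg, such that the following diagram commutes:
\[
\xymatrix{
X\ar[r]^-e\ar[d]_m & B+Y\ar[d]^{u+Y}\\
X'\ar[r]_-f & B'+Y
}
\]
A \emph{lift} of $e$ along $h\colon Z\to Y$ is a morphism $e_0\colon X\to B+Z$ with $h\bullet e_0=e$. Unless stated otherwise, $Z$ is required to be ffg. The square is \emph{liftable} if $e$ and $f$ have lifts $e_0$ and $f_0$ along a common $h$ such that $(m,u,e_0,f_0)$ is a square over $Z$. A homomorphism $m\colon e\to f$ in $\E_Y$ is \emph{liftable} if the square $(m,Fm,e,f)$ is.
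\end{defn}

Finitely many lifts along morphisms $h_i\colon Z_i\to Y$ can be turned into lifts along the single morphism $[h_i]\colon\coprod_iZ_i\to Y$, and squares remain squares in the process. We use this without further mention.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item Every $e\colon X\to B+Y$ with $X$ ffg has a lift.
\item If $Y$ is a filtered colimit of ffg objects, then every square over $Y$ is liftable. Hence in the definition of a liftable square, $Z$ may be any free object.
\item A homomorphism in $\E_Y$ carried by a coproduct injection $X\to X+X''$, with $X''$ ffg, is liftable. In particular, identities are liftable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $\C(X,B+(-))$ preserves sifted colimits.

(2) Lift $e$ and $f$ to a common stage of the filtered diagram. The two sides of the square are merged in the filtered colimit $\C(X,B'+Y)$, hence at some later stage.

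(3) Given $\inl\colon e\to f$, choose lifts $e_0$ of $e$ and $g_0$ of $f\cdot\inr$. Then take $f_0=[(F\inl+Z)\cdot e_0,\,g_0]$.\qed
\end{proof}

\subsection{The Construction}

Let $\Li_Y$ be the subcategory of $\E_Y$ consisting of all objects and all composites of liftable homomorphisms. The next theorem describes $MY$, with all its structure, in terms of $\Li_Y$.

\begin{theorem}\label{thm:constr}
Let $Y$ be any object of $\C$.
\begin{enumerate}
\item The morphism $[t_Y,\eta_Y]\colon FMY+Y\to MY$ is invertible. The resulting coalgebra $MY$ is the colimit of the coalgebras in $\Li_Y$, with injections $c^\flat$.
\item The underlying colimit in $\C$ is preserved by every functor that preserves sifted colimits.
\item Every ffg-equation in $MY$ has the form $c^\flat\bullet w$, and its chosen solution is $(w\sq c)^\flat\cdot\inl$.
\end{enumerate}
\end{theorem}

\begin{proof}
The morphisms $[t_Y,\eta_Y]$ form a natural transformation between functors that preserve sifted colimits. They are invertible for ffg objects $Y$, hence for all $Y$. Each $c^\flat$ is a coalgebra homomorphism because it solves $\eta_Y\bullet c$. By Weak Functoriality, the $c^\flat$ form a cocone on $\Li_Y$. For $h\colon Z\to Y$ and $c$ in $\E_Z$ we have
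\begin{equation}\label{eq:nat}
  Mh\cdot c^\flat=(h\bullet c)^\flat,
\end{equation}
since $Mh$ preserves solutions and $Mh\cdot\eta_Z=\eta_Y\cdot h$.

Let $G$ be a functor on $\C$ preserving sifted colimits, and let $k_c\colon GC\to K$ be a cocone on $\Li_Y$. Fix $h\colon Z\to Y$ with $Z$ ffg. Homomorphisms in $\E_Z$ yield liftable homomorphisms in $\E_Y$, so the morphisms $k_{h\bullet c}$ form a cocone on the sifted category $\E_Z$. By Remark~\ref{rem:ffg}, there is a unique $k_h\colon GMZ\to K$ with $k_h\cdot Gc^\flat=k_{h\bullet c}$ for all $c$ in $\E_Z$. By~\eqref{eq:nat}, we have $k_h\cdot GMz=k_{h\cdot z}$ for every $z\colon Z'\to Z$ with $Z'$ ffg.

Since $GM$ preserves sifted colimits, there is a unique $k\colon GMY\to K$ with $k\cdot GMh=k_h$ for all $h$. By~\eqref{eq:nat}, these equations are equivalent to
\[
  k\cdot G(h\bullet c)^\flat=k_{h\bullet c}\qquad\text{for all $h$ and $c$.}
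\]
Every object of $\Li_Y$ has the form $h\bullet c$ by Lemma~\ref{lem:lift}(1). So the $Gc^\flat$ form a colimit cocone. This proves~(2), and the case $G=\Id$ proves~(1).

The case $G=\C(X,FX+(-))$ gives the factorization in~(3). Compositionality then yields
\[
  (c^\flat\bullet w)^\dagger=(w\sq(\eta_Y\bullet c))^\dagger\cdot\inl=(w\sq c)^\flat\cdot\inl.\tag*{\qed}
\]
\end{proof}

\subsection{Comparison with $\Phi Y$}

Since $\Li_Y\subseteq\E_Y$, there is a unique coalgebra homomorphism
\[
  \kappa_Y\colon MY\to\Phi Y\qquad\text{with}\qquad\kappa_Y\cdot c^\flat=c^\sharp\quad\text{for all $c$.}
\]
It is surjective, and it commutes with $t_Y$ and $\eta_Y$. It preserves solutions, by~\eqref{eq:solphi} and Theorem~\ref{thm:constr}(3). Ffg-equations and morphisms out of ffg objects lift along $\kappa_Y$, so both axioms pass from $MY$ to $\Phi Y$. Thus $\Phi Y$ is an ffg-Elgot algebra for every $Y$, and it is free on $Y$ iff $\kappa_Y$ is invertible.

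\begin{proposition}\label{prop:compare}
For every $F$ and $Y$ the following are equivalent:
\begin{enumerate}
\item $\Phi Y$ is free on $Y$;
\item $c^\flat=d^\flat\cdot m$ for every homomorphism $m\colon c\to d$ in $\E_Y$;
\item $(h\bullet c)^\dagger=(h\bullet d)^\dagger\cdot m$ for every such $m$, every ffg-Elgot algebra $A$ and every $h\colon Y\to A$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\kappa_Y$ is invertible, then (2) holds because the $c^\sharp$ form a cocone on $\E_Y$. Conversely, under~(2) the colimit cocone $(c^\flat)$ on $\Li_Y$ is a cocone on $\E_Y$. It is then a colimit cocone on $\E_Y$, so $\kappa_Y$ is invertible. Condition~(2) is a special case of~(3). To get (3) from~(2), compose with the solution-preserving extension $MY\to A$ of $h$.\qed
\end{proof}

\begin{corollary}\label{cor:equiv}
For a given $F$, the algebra $\Phi Y$ is free on $Y$ for all $Y$ iff every ffg-Elgot algebra for $F$ is functorial.
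\end{corollary}

\begin{proof}
Use Proposition~\ref{prop:compare}(3), taking $h=\id_A$ for the `only if' part.\qed
\end{proof}

\section{Freeness of the Locally ffg Fixed Point}\label{sec:main}

We now determine the objects $Y$ such that $\Phi Y$ is free on $Y$ for every $F$. Liftability of all squares over $Y$ is sufficient. The exact condition allows a square to be lifted in finitely many steps.

\begin{nota}
Fix $n\geq0$. Let $\widehat B$ be the coproduct of $2n+1$ copies of $B$, with injections $j_0,\dots,j_{2n}$, and let $\nabla\colon B+B\to B$ be the codiagonal. For $u\colon B\to B'$ define two morphisms with domain $\widehat B$, each containing $n$ copies of $\nabla$:
\[
  u^-=\nabla+\dots+\nabla+u\qquad\text{and}\qquad u^+=\id_B+\nabla+\dots+\nabla.
\]
\end{nota}

\begin{rem}\label{rem:fold}
A morphism $k$ with domain $\widehat B$ factors through $u^+$ iff $k\cdot j_{2i-1}=k\cdot j_{2i}$ for $1\leq i\leq n$. It factors through $u^-$ iff $k\cdot j_{2i}=k\cdot j_{2i+1}$ for $0\leq i<n$ and $k\cdot j_{2n}$ factors through $u$. So if $k$ factors through both, then all the $k\cdot j_l$ are equal and factor through $u$.
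\end{rem}

A square $(m,u,e,f)$ is \emph{split} if $m$ and $u$ are split epimorphisms. Then $f$ is determined by the other three morphisms, and we write $(m,u,e)$. A split square is liftable iff $e$ has a lift $e_0$ such that $(u+Z)\cdot e_0$ factors through $m$.

\begin{defn}
A split square $(m,u,e)$ over $Y$ is \emph{$n$-liftable} if there is a morphism
\[
  p\colon\widehat X\to\widehat B+Y\qquad\text{with}\qquad p\cdot j_0=(j_0+Y)\cdot e
\]
such that $(m^-,u^-,p)$ and $(m^+,u^+,p)$ are liftable squares. That is, $p$ has two lifts $p^-$ and $p^+$ such that $(u^\pm+Z)\cdot p^\pm$ factors through $m^\pm$.
\end{defn}

In particular, $0$-liftable means liftable.

\begin{theorem}\label{thm:main}
For every object $Y$ of $\C$ the following are equivalent:
\begin{enumerate}
\item for every endofunctor $F$ preserving sifted colimits, $\varphi(F(-)+Y)$ is the free ffg-Elgot algebra on $Y$;
\item every split square over $Y$ is $n$-liftable for some $n$.
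\end{enumerate}
\end{theorem}

The two implications are proved in the next two subsections. Applications follow in Section~\ref{sec:appl}.

\subsection{Proof of Sufficiency}

Assume (2), and let $g\colon(C,c)\to(D,d)$ be a homomorphism in $\E_Y$. By Proposition~\ref{prop:compare}, we need to show $c^\flat=d^\flat\cdot g$.

Form the coproduct $(X,e)=(C,c)+(D,d)$ and the homomorphism $m=[g,\id_D]$. The square $(m,Fm,e)$ is split, so it is $n$-liftable for some $n$, by means of $p$ and $p^\pm$, say. Let $\can=[Fj_0,\dots,Fj_{2n}]\colon\widehat{FX}\to F\widehat X$. We obtain coalgebra structures on $\widehat X$:
\[
  w=(\can+Y)\cdot p\qquad\text{and its lifts}\qquad w^\pm=(\can+Z)\cdot p^\pm.
\]
By Remark~\ref{rem:fold}, $F(m^\pm)\cdot\can$ factors through $(Fm)^\pm$. Therefore $(F(m^\pm)+Z)\cdot w^\pm$ factors through $m^\pm$. This says that $m^\pm$ is a homomorphism from $w^\pm$ to some coalgebra in $\E_Z$. So both $m^-$ and $m^+$ are liftable homomorphisms with domain $w$, and $w^\flat$ factors through both. By Remark~\ref{rem:fold}, $w^\flat\cdot j_0=k\cdot m$ for some $k$.

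The injection $j_0$ is a homomorphism from $e$ to $w$. It is liftable by Lemma~\ref{lem:lift}(3), and so are the injections of $C$ and $D$ into $X$. Hence $e^\flat=k\cdot m$, and
\[
  d^\flat=e^\flat\cdot\inr=k,\qquad c^\flat=e^\flat\cdot\inl=k\cdot g=d^\flat\cdot g.\tag*{\qed}
\]

\subsection{Proof of Necessity}\label{sec:nec}

Assume (1), and let $(m,u,e,f)$ be a split square over $Y$. Choose a section $s$ of $u$. If $m$ is invertible, any lift of $e$ shows that the square is liftable. So suppose that $m$ is not invertible.

Call a morphism $a\colon X\to A$ \emph{special} if it factors through $m$. Then $\id_X$ is not special, and $g\cdot a$ is special whenever $a$ is. We shall build a functor for which the square becomes a homomorphism. Assumption~(1) then provides a zig-zag, which we fold onto the $2n+1$ copies of $B$ according to the distance from its starting point.

\medskip\noindent
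(a) \emph{The functor.} Let $F$ be the pushout of the following span of endofunctors, where $I\cdot B$ denotes the coproduct of $I$ copies of $B$:
\[
  \C(X,-)\cdot B\ \xleftarrow{\ \C(m,-)\cdot B\ }\ \C(X',-)\cdot B\ \xrightarrow{\ \C(X',-)\cdot u\ }\ \C(X',-)\cdot B'.
\]
All three preserve sifted colimits, hence so does $F$. For each $a\colon X\to A$ we have a canonical morphism $\tau_a\colon B\to FA$, and $Fg\cdot\tau_a=\tau_{g\cdot a}$. Since $m$ and $u$ are epic, morphisms $k\colon FA\to K$ correspond bijectively, via $k_a=k\cdot\tau_a$, to those families $(k_a\colon B\to K)_{a\colon X\to A}$ in which $k_a$ factors through $u$ for every special $a$.

In particular, $\tau_m=\tau'\cdot u$ for some $\tau'\colon B'\to FX'$. Hence $m$ is a homomorphism between the coalgebras
\[
  \bar e=(\tau_{\id_X}+Y)\cdot e\qquad\text{and}\qquad\bar f=(\tau'+Y)\cdot f.
\]
By (1) and Proposition~\ref{prop:compare}, $\bar e^{\,\flat}=\bar f^{\,\flat}\cdot m$. Apply Theorem~\ref{thm:constr}(2) to $\C(X,-)$. It shows that a zig-zag of liftable homomorphisms connects $\id_X\in\C(X,X)$ with $m\in\C(X,X')$.

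\medskip\noindent
(b) \emph{Distances.} We now denote objects of $\E_Y$ by their carriers $C$, with structure $\gamma_C$. A \emph{node} is a pair $(C,a)$ with $a\colon X\to C$. A \emph{link} is a pair $(g,b)$, where $g$ is a liftable homomorphism with some codomain $D$ and $b\colon X\to D$. The node $(C,a)$ \emph{lies on} this link \emph{via} $r\colon C\to D$ if $r$ is one of the homomorphisms $g$ and $\id_D$, and $r\cdot a=b$. A node or link is special if its second component is.

Let $v_0$ be the node $((X,\bar e),\id_X)$. For a node $v$, let $\delta(v)\in\Nat\cup\{\infty\}$ be the least $k$ for which there is a chain $v_0,E_0,v_1,\dots,E_{k-1},v_k=v$ with $v_i$ and $v_{i+1}$ lying on the link $E_i$. For a link $E$, let $\delta(E)$ be the minimum of $\delta(v)$ over the nodes $v$ on it. If $v$ lies on $E$, then $\delta(v)$ equals $\delta(E)$ or $\delta(E)+1$. Thus
\begin{equation}\label{eq:floor}
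  \lfloor l/2\rfloor=\delta(E)\quad\text{and}\quad\lceil l/2\rceil=\delta(v)\qquad\text{for }l=\delta(v)+\delta(E).
\end{equation}

By (a), the special link $(\id_{(X',\bar f)},m)$ has finite distance. Let $n$ be the least distance of a special link. Then
\begin{equation}\label{eq:special}
  \delta(v)>n\qquad\text{for every special node $v$.}
\end{equation}
Indeed, $v\neq v_0$. So if $\delta(v)$ is finite, then $v$ lies on a link of smaller distance, and that link is special.

\medskip\noindent
(c) \emph{Folding.} Form $\widehat B$ and $u^\pm$ for this $n$. Extend the list of injections by putting $j_l=j_{2n}\cdot s\cdot u$ for $2n<l\leq\infty$. Then:
\begin{itemize}
\item $u^-\cdot j_l$ depends only on $i=\lfloor l/2\rfloor$. Call it $j^-_i$. It factors through $u$ if $i\geq n$.
\item $u^+\cdot j_l$ depends only on $i=\lceil l/2\rceil$. Call it $j^+_i$. It factors through $u$ if $i>n$.
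\end{itemize}
Let $g$ be a liftable homomorphism with codomain $D$, and let $r\colon C\to D$ be $g$ or $\id_D$. Define a morphism $\pi_{g,r}\colon FC\to\widehat B$, a morphism $\pi^-_g$ with domain $FD$, and, for every $C$ in $\E_Y$, a morphism $\pi^+_C$ with domain $FC$, by
\[
  \pi_{g,r}\cdot\tau_a=j_{\delta(C,a)+\delta(g,r\cdot a)},\qquad
  \pi^-_g\cdot\tau_b=j^-_{\delta(g,b)},\qquad
  \pi^+_C\cdot\tau_a=j^+_{\delta(C,a)}.
\]
By \eqref{eq:special} and the choice of $n$, the right-hand sides factor through $u$ when $a$, respectively $b$, is special. So the three morphisms are well defined. Precomposing with each $\tau_a$ and using~\eqref{eq:floor}, we get
\begin{equation}\label{eq:fold}
  u^-\cdot\pi_{g,r}=\pi^-_g\cdot Fr\qquad\text{and}\qquad u^+\cdot\pi_{g,r}=\pi^+_C.
\end{equation}

\noindent
(d) \emph{The morphism $p$.} Choose a chain $v_0,E_0,v_1,\dots,v_n,E_n$ in which consecutive members are incident and $E_n$ is special. For $0\leq l\leq2n$, the node $v_{\lceil l/2\rceil}=(C_l,a_l)$ lies on the link $E_{\lfloor l/2\rfloor}=(g_l,b_l)$ via some $r_l$. Define $p\colon\widehat X\to\widehat B+Y$ by
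\begin{equation}\label{eq:p}
  p\cdot j_l=(\pi_{g_l,r_l}+Y)\cdot\gamma_{C_l}\cdot a_l.
\end{equation}
Since $\delta(v_0)=\delta(E_0)=0$, we have $p\cdot j_0=(j_0+Y)\cdot e$. Replacing $Y$ by $Z$ and each $\gamma_{C_l}$ by a lift $\gamma'_l$ in~\eqref{eq:p} gives a lift of $p$. We do this in two ways.

For $p^+$, choose one lift of the coalgebra structure for each of the nodes $v_0,\dots,v_n$. By~\eqref{eq:fold},
\[
  (u^++Z)\cdot p^+\cdot j_l=(\pi^+_{C_l}+Z)\cdot\gamma'_l\cdot a_l.
\]
This depends only on $\lceil l/2\rceil$. So $(u^++Z)\cdot p^+$ factors through $m^+$.

For $p^-$, choose for each link $E_i$ lifts of the domain and the codomain of its homomorphism which witness liftability. Let $\gamma''_i$ be the lift of the codomain. Each $r_l$ is then a homomorphism of the lifted coalgebras. With $i=\lfloor l/2\rfloor$, equation~\eqref{eq:fold} gives
\[
  (u^-+Z)\cdot p^-\cdot j_l=(\pi^-_{g_l}\cdot Fr_l+Z)\cdot\gamma'_l\cdot a_l=(\pi^-_{g_l}+Z)\cdot\gamma''_i\cdot b_l.
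\]
This depends only on $i$. For $l=2n$ it factors through $m$, because $E_n$ is special. So $(u^-+Z)\cdot p^-$ factors through $m^-$, and the square is $n$-liftable.\qed

\subsection{Applications}\label{sec:appl}

A variety is \emph{$k$-permutable} if the join of any two congruences $\alpha,\alpha'$ on any of its objects is the composite $\alpha\circ\alpha'\circ\alpha\circ\cdots$ with $k$ factors. We say that $\C$ has \emph{permuting coproducts} if the following holds for all surjections $B\to B'$ and $Z\to Y$: any two elements of $B+Y$ and $B'+Z$ with the same image in $B'+Y$ have a common preimage in $B+Z$.

\begin{corollary}\label{cor:pos}
In each of the following cases, $\Phi Y$ is free on $Y$ for every $F$:
\begin{enumerate}
\item $Y$ is a filtered colimit of ffg objects;
\item $\C$ has permuting coproducts;
\item $\C$ is $k$-permutable for some $k$.
\end{enumerate}
In cases \textup{(2)} and \textup{(3)}, every ffg-Elgot algebra is functorial.
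\end{corollary}

\begin{proof}
We verify condition (2) of Theorem~\ref{thm:main}. The last claim then follows from Corollary~\ref{cor:equiv}. Case~(1) is Lemma~\ref{lem:lift}(2).

In the other cases let $(m,u,e,f)$ be a split square. Choose a surjection $q\colon Z\to Y$ with $Z$ free, and a lift $f_0$ of $f$ along $q$. By Lemma~\ref{lem:lift}(2), we may use lifts along $q$ throughout.

(2) For each generator $x$ of $X$, let $e_0(x)$ be a common preimage of $e(x)$ and $f_0(m(x))$. Then $e_0$ and $f_0$ lift the square.

(3) Choose $n\geq1$ with $2n\geq k$, a section $s$ of $u$, and a lift $e_0$ of $e$ along $q$. Let $\alpha^\pm$ be the kernel congruence of $u^\pm+Z$, extended pointwise to morphisms $X\to\widehat B+Z$. Consecutive members of the sequence
\[
  (j_0+Z)\cdot e_0,\ \ \dots,\ \ (j_{2n}+Z)\cdot e_0,\ \ (j_{2n}\cdot s\cdot u+Z)\cdot e_0
\]
are related by $\alpha^-$ or $\alpha^+$. Apply $k$-permutability on each generator of $X$. We obtain morphisms $b_0,\dots,b_{2n}$, where $b_0$ is the first and $b_{2n}$ the last member of the sequence, such that
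\[
  b_0\mathrel{\alpha^-}b_1\mathrel{\alpha^+}b_2\ \cdots\ b_{2n-1}\mathrel{\alpha^+}b_{2n}.
\]
Put
\[
  p^+=[b_0,\dots,b_{2n}],\qquad p^-=[b_0,\dots,b_{2n-1},\,(j_{2n}\cdot s+Z)\cdot f_0\cdot m].
\]
Since $(u+Y)\cdot e=f\cdot m$, both are lifts of the same morphism $p$, and $p\cdot j_0=(j_0+Y)\cdot e$. By Remark~\ref{rem:fold}, $(u^\pm+Z)\cdot p^\pm$ factors through $m^\pm$.\qed
\end{proof}

\begin{expls}
\begin{enumerate}
\item Groups, rings, modules, Boolean algebras and Heyting algebras are $2$-permutable.
\item Suppose that the underlying set of $B+Y$ is, naturally in $B$ and $Y$, a disjoint union of sets of the form $B^i\times Y^j$. Then coproducts permute, since in each summand we may take the $B$-coordinates from the first given element and the $Z$-coordinates from the second. This covers semimodules over any semiring, where $B+Y=B\times Y$, and so includes commutative monoids and join-semilattices. It also covers unary algebras, where $B+Y$ is the disjoint union, and semigroups, where $B+Y$ consists of the non-empty alternating words.
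\item Bounded distributive lattices have permuting coproducts. Under Priestley duality~\cite{DP02}, the surjections become closed subspaces $P'\subseteq P$ and $Q'\subseteq Q$. The given elements become clopen upper sets of $P\times Q'$ and $P'\times Q$ which agree on $P'\times Q'$. If $(x,y')\in P\times Q'$ and $(x',y)\in P'\times Q$ are comparable, then $(x',y')$ lies between them. So the union of the two sets is a clopen upper set of the closed subspace $(P\times Q')\cup(P'\times Q)$, and it extends to one of $P\times Q$. The unbounded case follows, because freely adjoining two bounds preserves coproducts.
\end{enumerate}
\end{expls}

\begin{expl}\label{ex:pca}
The criterion fails for positively convex algebras. Here the free object $T\Gamma$ consists of the finitely supported subprobability distributions on $\Gamma$, and $T\emptyset=\{0\}$ is a zero object. Let $Y=\{0,y\}$ be the quotient of $[0,1]$ by the congruence with classes $[0,1)$ and $\{1\}$. Thus $\frac12y=0$ and $y\neq0$. Take
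\[
  X=T\{x,x'\},\qquad X'=T\{x'\},\qquad B=T\{b\},\qquad B'=T\emptyset,
\]
with $u$ the unique morphism and
\[
  m(x)=\tfrac12x',\qquad m(x')=x',\qquad e(x)=b,\qquad e(x')=y.
\]
This is a split square, with $f(x')=y$. Suppose that it is $n$-liftable by means of $p$ and $p^\pm$. Write $\pi_1=[\id,0]$ and $\pi_2=[0,\id]$ for the projections of a binary coproduct.

The distribution $\mu_l=\pi_1pj_l(x)$ lies in $\widehat B=T\{b_0,\dots,b_{2n}\}$, and $\mu_0=b_0$. For $l<2n$, the distributions $\mu_l$ and $\mu_{l+1}$ have the same image under $u^-$ if $l$ is even, and under $u^+$ if $l$ is odd. By induction, $\mu_l$ has mass $1$ and is supported in $\{b_0,\dots,b_l\}$. So the element $p^-j_{2n}(x)$ of the free object $\widehat B+Z$ has all its mass in $\widehat B$, and $\pi_2p^-j_{2n}(x)=0$.

The morphism $\pi_2p^-j_{2n}\colon X\to Z$ factors through $m$, so $\frac12\pi_2p^-j_{2n}(x')=0$. As $Z$ is free, $\pi_2p^-j_{2n}(x')=0$, and hence $\pi_2pj_{2n}(x')=0$. On the other hand, $\pi_2p$ factors through both $m^-$ and $m^+$, so $\pi_2pj_{2n}(x')=\pi_2pj_0(x')=y$. This is a contradiction. Thus $\Phi Y$ is not free on $Y$ for the functor that Section~\ref{sec:nec} associates with this square.
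\end{expl}

\section{The Identity Functor on Monoids}\label{sec:monoids}

The functor in Example~\ref{ex:pca} was made for the purpose. In this section $\C$ is the variety of monoids and $F=\Id$. A monoid is \emph{conical} if $yy'=1$ implies $y=y'=1$.

\begin{theorem}\label{thm:monoids}
For every monoid $Y$ the following are equivalent:
\begin{enumerate}
\item $Y$ is conical;
\item $\Phi Y$ is free on $Y$;
\item there is an $F$-algebra homomorphism $\Phi Y\to MY$ commuting with $\eta_Y$;
\item the $F$-algebra $(\Phi Y,t_Y)$ carries some functorial solution operation.
\end{enumerate}
\end{theorem}

Note that (3) must hold if any solution operation at all makes $(\Phi Y,t_Y)$ free with universal morphism $\eta_Y$. The proof rests on a bound on the complexity of right invertible elements of $MY$ and $\Phi Y$, which we establish first.

\subsection{Unfoldings}

Here $X$ denotes a finite set and $X^*$ the free monoid on it, with empty word $\eps$. Every element of $X^*+Y$ can be written uniquely as
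\begin{equation}\label{eq:nf}
  y_0x_1y_1\cdots x_ry_r\qquad(r\geq0,\ x_i\in X,\ y_i\in Y).
\end{equation}

Let $H$ be the coproduct of copies $Y_0,Y_1,\dots$ of $Y$. Write $y_{[i]}$ for the copy of $y$ in $Y_i$, and let $\sigma\colon H\to H$ be the shift $y_{[i]}\mapsto y_{[i+1]}$. Every element of $H$ is represented by a unique \emph{reduced} word, in which no letter is an identity and adjacent letters have different indices. Reducing a word replaces its sequence of indices by a subsequence. Put
\[
  \Lambda=\bigcup_iY_i,\qquad\Up=\bigcup_iY_0Y_1\cdots Y_i,\qquad\Dn=\bigcup_iY_i\cdots Y_1Y_0,
\]
and $R=\Up\cup\Dn$. All these sets contain $1$, and
\[
  Y_0\,\sigma(\Up)\subseteq\Up,\qquad\sigma(\Dn)\,Y_0\subseteq\Dn.
\]

For any coalgebra $c\colon C\to C+Y$ define monoid morphisms $\beta_N\colon C\to H$ as follows: $\beta_0$ is constant with value $1$, and
\[
  \beta_{N+1}=[\sigma\cdot\beta_N,\,(-)_{[0]}]\cdot c.
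\]
By induction, $\beta_N$ commutes with coalgebra homomorphisms. On $MY$ and on $\Phi Y$ we have
\begin{equation}\label{eq:beta}
  \beta_{N+1}(t_Y(a))=\sigma(\beta_N(a))\qquad\text{and}\qquad\beta_{N+1}(\eta_Y(y))=y_{[0]}.
\end{equation}

\begin{constr}
A \emph{spelling} of $c\colon X^*\to X^*+Y$ assigns to each $x\in X$ a word $p(x)$ over the alphabet $X\sqcup Y$ whose value is $c(x)$. We extend $p$ multiplicatively to $X^*$. For $w\in X^*$ define words $U_N(w)$ over the letters $y_{[i]}$ as follows. The word $U_0(w)$ is empty. The word $U_{N+1}(w)$ is obtained from $p(w)$ by replacing each $y\in Y$ by $y_{[0]}$, and each $x\in X$ by $U_N(x)$ with all indices raised by one.

Then $U_N$ is multiplicative, and the value of $U_N(w)$ in $H$ is $\beta_N(w)$. Let $P_N(w)\subseteq H$ be the set of values of all prefixes of $U_N(w)$, including the empty one and the whole word.
\end{constr}

\begin{lemma}\label{lem:prefix}
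Let $m\colon(X^*,c)\to({X'}^*,c')$ be a homomorphism in $\E_Y$. Take any spellings $p$ and $p'$ of the two coalgebras, with prefix sets $P_N$ and $P'_N$. For all $w\in X^*$ and all $N$:
\begin{enumerate}
\item $P'_N(mw)\subseteq P_N(w)\,\Dn$ and $P_N(w)\subseteq P'_N(mw)\,\Up$;
\item if $m$ is liftable, then $P'_N(mw)\subseteq P_N(w)\,\Lambda^2$ and $P_N(w)\subseteq P'_N(mw)\,\Lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $N$, the case $N=0$ being trivial. For the step from $N$ to $N+1$, put $v=p(w)$ and $v'=p'(mw)$. For a word $z$ over $X\sqcup Y$ or $X'\sqcup Y$, write $\langle z\rangle$ for the image of its value under $[\sigma\cdot\beta_N,(-)_{[0]}]$.

Substituting $m(x)$ for each variable $x$ in $v$ gives a word $m(v)$ with the same value as $v'$. By uniqueness of~\eqref{eq:nf}, the occurrences of variables in $m(v)$ and in $v'$ correspond bijectively, and corresponding occurrences are preceded by prefixes of equal value. Explicitly, factorizations $v'=v'_1x'v'_2$ with $x'\in X'$ correspond to pairs of factorizations $v=v_1xv_2$ and $m(x)=w_1x'w_2$ with $x\in X$, and then
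\begin{equation}\label{eq:corr}
  \langle v'_1\rangle=\langle v_1\rangle\,\sigma(\beta_N(w_1)).
\end{equation}
Moreover, for every prefix $v_1$ of $v$ we have
\begin{equation}\label{eq:cut}
  \langle v_1\rangle\in P'_{N+1}(mw)\,Y_0.
\end{equation}
To see this, cut $m(v_1)$ after its last variable, or at the beginning if it has none.

\emph{First inclusion.} An element of $P'_{N+1}(mw)$ either lies in $Y_0\subseteq\Dn$, in which case we are done, or has the form $\langle v'_1\rangle\,\sigma(z')\,y_{[0]}$ with $v'=v'_1x'v'_2$, $z'\in P'_N(x')$ and $y\in Y$. By~\eqref{eq:corr}, the latter equals
\[
  \langle v_1\rangle\,\sigma(\beta_N(w_1)z')\,y_{[0]}.
\]
By induction, $\beta_N(w_1)z'\in P'_N(mx)\subseteq P_N(x)\,\Dn$. So the element lies in
\[
  \langle v_1\rangle\,\sigma(P_N(x))\,\sigma(\Dn)\,Y_0\subseteq P_{N+1}(w)\,\Dn.
\]

\emph{Second inclusion.} An element of $P_{N+1}(w)$ either is $\langle v_1\rangle$ for a prefix $v_1$ of $v$, and then~\eqref{eq:cut} applies, or is $\langle v_1\rangle\,\sigma(z)$ with $v=v_1xv_2$ and $z\in P_N(x)$. In the latter case, $z\in P'_N(mx)\,\Up$ by induction.

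If $m(x)=\eps$, this says $z\in\Up$. By~\eqref{eq:cut}, the element lies in $P'_{N+1}(mw)\,Y_0\,\sigma(\Up)\subseteq P'_{N+1}(mw)\,\Up$.

If $m(x)\neq\eps$, then $z\in\beta_N(w_1)\,P'_N(x')\,\Up$ for some factorization $m(x)=w_1x'w_2$. By~\eqref{eq:corr}, the element lies in $\langle v'_1\rangle\,\sigma(P'_N(x'))\,\sigma(\Up)\subseteq P'_{N+1}(mw)\,\Up$.

\smallskip
(2) First compare any spelling of $c$ with the spelling given by the forms~\eqref{eq:nf}, whose prefix sets we call $\bar P_N$. By induction on $N$, the word $U_N(w)$ for the former arises from the one for the latter by replacing each letter $y_{[i]}$ by a possibly empty word of letters of index $i$ with value $y_{[i]}$. Hence $\bar P_N(w)\subseteq P_N(w)\subseteq\bar P_N(w)\Lambda$. So for any two spellings of one coalgebra, the prefix set of one is contained in that of the other multiplied by $\Lambda$.

Now let $m$ be liftable along $h\colon\Gamma^*\to Y$. Apply $h$ letter by letter to the lifted coalgebra structures. This gives spellings for which $m(p(w))=p'(mw)$ holds as an equation of words. For these spellings, induction yields $U_N(w)=U'_N(mw)$, so the prefix sets coincide. Changing the spelling on both sides proves the claim.\qed
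\end{proof}

\begin{proposition}\label{prop:bound}
\begin{enumerate}
\item If $ab=1$ in $MY$, then there is $k$ with $\beta_N(a)\in\Lambda^k$ for all $N$.
\item If $ab=1$ in $\Phi Y$, then there is $k$ with $\beta_N(a)\in R^k$ for all $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix a spelling of each coalgebra in $\E_Y$. Call an element $w$ of such a coalgebra \emph{bounded} if $\bigcup_NP_N(w)\subseteq\Lambda^k$ for some $k$. By Lemma~\ref{lem:prefix}(2), liftable homomorphisms preserve and reflect boundedness. By Theorem~\ref{thm:constr}, the underlying set of $MY$ is the colimit over $\Li_Y$. So boundedness of $w$ depends only on its image in $MY$.

Using a coproduct of coalgebras, write $a=c^\flat(w)$ and $b=c^\flat(w')$. Then $ww'$ has the same image as $\eps$, which is bounded. So $ww'$ is bounded, and it remains to note that $\beta_N(a)=\beta_N(w)\in P_N(ww')$.

(2) The argument is the same, with $R$, $\E_Y$ and Lemma~\ref{lem:prefix}(1) in place of $\Lambda$, $\Li_Y$ and Lemma~\ref{lem:prefix}(2).\qed
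\end{proof}

\subsection{Proof of Theorem~\ref{thm:monoids}}

The implication (2)$\Rightarrow$(3) is clear. For the next two implications we use one observation. Let $Q$ be a monoid and let $gg'=1$ in $Q$. Define coalgebras $c$ on $\{x\}^*$ and $d$ on $\{x_1,x_2\}^*$ in $\E_Q$ by
\begin{equation}\label{eq:swindle}
  c(x)=x,\qquad d(x_1)=x_1g,\qquad d(x_2)=g'x_2.
\end{equation}
Both $x\mapsto x_1x_2$ and $x\mapsto\eps$ are homomorphisms from $c$ to $d$. So every cocone on $\E_Q$ sends $x_1x_2$ to $1$.

\medskip\noindent
(3)$\Rightarrow$(1). Suppose $yy'=1$ with $y\neq1$. Take $Q=Y$, $g=y$ and $g'=y'$ in~\eqref{eq:swindle}. The elements $a=d^\sharp(x_1)$ and $b=d^\sharp(x_2)$ of $\Phi Y$ satisfy
\[
  a=t_Y(a)\,\eta_Y(y)\qquad\text{and}\qquad ab=1.
\]
By (3), elements $a,b$ satisfying these equations exist in $MY$ too. By~\eqref{eq:beta},
\[
  \beta_N(a)=y_{[N-1]}\cdots y_{[1]}\,y_{[0]}.
\]
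This word is reduced, so it is not in $\Lambda^k$ for $N>k$. This contradicts Proposition~\ref{prop:bound}(1).

\medskip\noindent
(4)$\Rightarrow$(1). Suppose again $yy'=1$ with $y\neq1$. Take $Q=\Phi Y$ and
\[
  g=\eta_Y(y)\,t_Y(\eta_Y(y)),\qquad g'=t_Y(\eta_Y(y'))\,\eta_Y(y').
\]
Then $gg'=1$. A functorial solution operation $\dagger$ is a cocone on $\E_Q$. So $a=d^\dagger(x_1)$ and $b=d^\dagger(x_2)$ satisfy $a=t_Y(a)g$ and $ab=1$. By~\eqref{eq:beta}, for $N\geq1$,
\[
  \beta_N(a)=y_{[N-1]}\,(y_{[N-2]}y_{[N-1]})\cdots(y_{[1]}y_{[2]})(y_{[0]}y_{[1]}).
\]
This is a reduced word of length $2N-1$ whose indices alternately fall and rise. So its strictly monotone segments have length at most $2$. But the index sequence of the reduced word of an element of $R^k$ is a concatenation of at most $k$ strictly monotone sequences. Thus $\beta_N(a)\notin R^k$ for $N>k$, contradicting Proposition~\ref{prop:bound}(2).

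\medskip\noindent
(1)$\Rightarrow$(2). We show that every homomorphism $m\colon(X^*,c)\to({X'}^*,c')$ in $\E_Y$ is a composite of two liftable ones, so that $\Li_Y=\E_Y$. Let $\Gamma=Y\setminus\{1\}$, and let $q\colon\Gamma^*\to Y$ be evaluation. As $Y$ is conical, $q^{-1}(1)=\{\eps\}$. By Lemma~\ref{lem:lift}(2), we may lift along $q$. Choose lifts $c_0$ of $c$ and $c'_0$ of $c'$.

Let $X_0=\{x\in X\mid m(x)=\eps\}$ and $X_1=X\setminus X_0$. Factorize $m=m_2\cdot m_1$, where $m_1\colon X^*\to X_1^*$ deletes the letters of $X_0$. For $x\in X_0$ we have $(m+Y)(c(x))=1$. So all variables in the word $c_0(x)$ lie in $X_0$, and its $\Gamma$-letters have product $1$, which means there are none. Hence $(m_1+\Gamma^*)\cdot c_0=d_0\cdot m_1$ for some $d_0$. Thus $m_1$ is a liftable homomorphism from $c$ to $d=q\bullet d_0$. Since $m_1$ is surjective, $m_2$ is a homomorphism from $d$ to $c'$.

For $x\in X_1$ write $d(x)=y_0x_1y_1\cdots x_ry_r$. The word $c'_0(m_2(x))$ has the value $y_0\,m_2(x_1)\,y_1\cdots m_2(x_r)\,y_r$, and all $m_2(x_i)$ are non-empty. By uniqueness of~\eqref{eq:nf} and $q^{-1}(1)=\{\eps\}$,
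\[
  c'_0(m_2(x))=z_0\,m_2(x_1)\,z_1\cdots m_2(x_r)\,z_r\qquad\text{with }z_i\in\Gamma^*,\ q(z_i)=y_i.
\]
So $x\mapsto z_0x_1z_1\cdots x_rz_r$ is a lift of $d$ from which $m_2$ is a homomorphism to $c'_0$. Thus $m_2$ is liftable as well.

\medskip\noindent
(1)$\Rightarrow$(4). It suffices to show that $\Phi Y$ is conical. For then we can apply (1)$\Rightarrow$(2) to the monoid $\Phi Y$, and Proposition~\ref{prop:compare}(3) with $h=\id_{\Phi Y}$ shows that the operation~\eqref{eq:solphi} is functorial.

Since $Y$ is conical, so is $H$. Let $ab=1$ in $\Phi Y$, and write $a=c^\sharp(w)$ for a coalgebra $(X^*,c)$. Then $\beta_N(w)=1$ for all $N$. Let $X_0$ be the set of $x\in X$ with $\beta_N(x)=1$ for all $N$. Conicality of $H$ gives $w\in X_0^*$ and $c(x)\in X_0^*$ for every $x\in X_0$. So $X_0^*$ is a subcoalgebra, and the constant map is a homomorphism from it to the coalgebra on $\emptyset^*$. Hence $a=1$, and then $b=1$.\qed

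\begin{corollary}\label{cor:nofunc}
For the functor $G=\Id+\mathbb{Z}/2$ on monoids, the initial ffg-Elgot algebra $\varphi G$ carries no functorial solution operation. In particular, Weak Functoriality does not imply Functoriality.
\end{corollary}

\begin{proof}
We have $\varphi G=\Phi Y$ for $F=\Id$ and $Y=\mathbb{Z}/2$. Composing with $X+\Phi Y\to X+Y+\Phi Y$ turns ffg-equations for $\Id$ into ffg-equations for $G$, and it preserves both solutions and homomorphisms. So a functorial operation for $G$ would give one for $\Id$, contradicting Theorem~\ref{thm:monoids}.\qed
\end{proof}

\begin{rem}\label{rem:monad}
It is also asked in~\cite{AMU} whether the monad of free ffg-Elgot algebras has a universal property similar to that of a free Elgot monad. Corollary~\ref{cor:nofunc} shows that any such property has to give up functoriality.

Indeed, let $M$ be the monad for $G$, so that $M0=\varphi G$. An Elgot monad structure~\cite{AMV11} would assign to each $e\colon X\to MX$ with $X$ ffg a morphism $e^\dagger\colon X\to M0$ with $e^\dagger=\mu_0\cdot Me^\dagger\cdot e$, such that $Mm\cdot e=f\cdot m$ implies $e^\dagger=f^\dagger\cdot m$. Composing with the canonical morphism $GX+M0\to MX$ turns every ffg-equation in $\varphi G$ into such an $e$ with the same solutions, and it preserves homomorphisms. So no such assignment exists, even if it is required only for the guarded equations that arise in this way.
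\end{rem}

\section{Monadicity over Sets}\label{sec:mon}

We return to arbitrary $\C$ and $F$. The first part of the next theorem is a direct consequence of the results of~\cite{AMU}. The second shows that the monadicity theorem of that paper remains true with full Functoriality, although by Theorem~\ref{thm:monoids} the free algebras are in general not the algebras $\Phi Y$.

\begin{theorem}\label{thm:mon}
\begin{enumerate}
\item The category of ffg-Elgot algebras is monadic over $\Set^S$, with a finitary monad. Thus it is an $S$-sorted variety.
\item The functorial ffg-Elgot algebras form a reflective subcategory of it, which is monadic over $\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Both $U_F$ and the forgetful functor $\C\to\Set^S$ have left adjoints, reflect isomorphisms and create sifted colimits. Hence their composite has a left adjoint and reflects isomorphisms, and reflexive coequalizers exist in its domain and are preserved by it. It is therefore monadic by the crude monadicity theorem~\cite[Section~3.5]{BW85}. It preserves filtered colimits, so its monad is finitary.

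(2) Let $q_i\colon A\to A_i$ be a jointly injective family of solution-preserving morphisms into functorial algebras. For $m\colon e\to f$ in $\E_A$ we have
\[
  q_i\cdot e^\dagger=(q_i\bullet e)^\dagger=(q_i\bullet f)^\dagger\cdot m=q_i\cdot f^\dagger\cdot m,
\]
so $A$ is functorial. Thus the functorial algebras are closed under products and subalgebras in the variety of part~(1), and so form a reflective subcategory. In particular, their forgetful functor to $\C$ has a left adjoint.

Since $U_F$ is monadic, Beck's theorem reduces the claim to closure under coequalizers of $U_F$-split pairs. So let $q\colon A\to A'$ be solution-preserving, with $A$ functorial, and let $s$ be a section of $q$ in $\C$. Every homomorphism $m\colon e\to f$ in $\E_{A'}$ is also one from $s\bullet e$ to $s\bullet f$. Therefore
\[
  e^\dagger=q\cdot(s\bullet e)^\dagger=q\cdot(s\bullet f)^\dagger\cdot m=f^\dagger\cdot m.\tag*{\qed}
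\]
\end{proof}

\section{Conclusions and Further Work}

The free ffg-Elgot algebra on any object $Y$ is the colimit of the ffg-coalgebras for $F(-)+Y$ along liftable homomorphisms. It equals $\varphi(F(-)+Y)$ for every $F$ precisely when all split squares over $Y$ can be lifted in finitely many steps. This settles the question for each of the varieties listed in~\cite[Section~2.1]{AMU}: the answer is negative for monoids and positively convex algebras, and positive for all the others.

Theorem~\ref{thm:main} concerns all functors at once. For a single functor we have only the criterion of Proposition~\ref{prop:compare}, apart from the case treated in Section~\ref{sec:monoids}. It would be useful to decide the question for the functors that model probabilistic automata on positively convex algebras. We have also not given a coalgebraic construction of the free functorial algebras of Theorem~\ref{thm:mon}(2). Finally, Remark~\ref{rem:monad} leaves open whether $M$ is free among monads with a suitable weakly functorial iteration.

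\end{document}
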